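\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Le}{L_{\mathrm{e}}}
\newcommand{\Lp}{L_{\mathrm{p}}}
\newcommand{\ISKL}{I_{\mathrm{SKL}}}
\newcommand{\genb}{\overline{\mathrm{gen}}}

\title{A Swapping Proof of the Exact Generalization Error Formula
for the Gibbs Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aminian, Bu, Toni, Rodrigues and Wornell showed that the expected
generalization error of the Gibbs algorithm equals the symmetrized KL
information between its input and output, divided by the inverse temperature.
We prove this theorem by taking the expectation of one pointwise identity,
obtained by running the algorithm twice and swapping the two training sets.
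The proof uses no auxiliary lemma, and it never integrates a log-prior or a
log-partition function. It covers every non-negative loss, every prior and
every joint distribution of the samples, including those for which the
information is infinite.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} measures usually enter learning theory through
upper bounds on the generalization error \cite{xu}. For the Gibbs algorithm
they determine its expected value. Aminian \emph{et al.}
\cite[Theorem~1]{aminian24}, \cite{aminian21} proved that this value is
proportional to the sum of the mutual information and the lautum information
between the training set and the hypothesis.

The known derivations first take expectations and then cancel terms that do
not appear in the result, such as the expected log-partition function. These
terms have to be tracked, and their cancellation is valid only when they are
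finite. This paper removes that step. With two independent runs of the
algorithm, the unwanted terms cancel before anything is integrated.

\subsection{Problem Formulation}

The setting is that of \cite{aminian24}. The training set
$S=(Z_1,\dots,Z_n)\in\mathcal{Z}^n$ has an arbitrary distribution $P_S$, so its
samples may be dependent. A measurable loss
$\ell\colon\mathcal{W}\times\mathcal{Z}\to[0,\infty)$ determines the empirical
risk, the population risk and the expected generalization error:
\begin{gather}
\Le(w,s)\triangleq\frac1n\sum_{j=1}^n\ell(w,z_j),\qquad
\Lp(w)\triangleq\E[\Le(w,S)],\notag\\
\genb(P_{W|S},P_S)\triangleq\E[\Lp(W)-\Le(W,S)].\label{eq:gen}
\end{gather}
Fix a prior probability measure $\pi$ on $\mathcal{W}$ and an inverse
temperature $\gamma>0$. On input $s$, the $(\gamma,\pi,\Le)$-Gibbs algorithm
$P^\gamma_{W|S}$ draws $W$ from the following density with respect to $\pi$:
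\begin{equation}\label{eq:gibbs}
p(w|s)\triangleq\frac{e^{-\gamma\Le(w,s)}}{V(s)},\qquad
V(s)\triangleq\int e^{-\gamma\Le(w,s)}\,\pi(\diff w)\in(0,1].
\end{equation}
The marginal $P_W$ has density $p(w)\triangleq\E[p(w|S)]$, which is positive
and $\pi$-almost everywhere finite. Hence the log-density of $P_{W,S}$ with
respect to $P_W\otimes P_S$, called the information density, is
\begin{equation*}
\imath(w,s)\triangleq\log\frac{p(w|s)}{p(w)}.
\end{equation*}
Logarithms are natural, and $D$ denotes KL divergence. The mutual information
and the lautum information \cite{palomar} are
\begin{align*}
I(W;S)&\triangleq D(P_{W,S}\|P_W\otimes P_S)=\E_{P_{W,S}}[\imath],\\
L(W;S)&\triangleq D(P_W\otimes P_S\|P_{W,S})=\E_{P_W\otimes P_S}[-\imath].
\end{align*}
Their sum is the symmetrized KL information $\ISKL(W;S)\in[0,\infty]$.

\subsection{Contributions}

The contribution of this paper is a simpler proof (see
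Theorem~\ref{thm:main}) of the formula of \cite{aminian24},
\begin{equation}\label{eq:main}
\genb(P^\gamma_{W|S},P_S)=\frac{\ISKL(W;S)}{\gamma}.
\end{equation}
\begin{itemize}
\item The proof consists of the identity \eqref{eq:swap} and one expectation.
The only quantities that it computes are the four in the statement: the two
expected risks, $I(W;S)$ and $L(W;S)$.
\item The proof subtracts no expectations until its last sentence. It therefore
gives an additive form of \eqref{eq:main} that holds with no finiteness
assumption.
\end{itemize}

\subsection{Other Related Work}

\textbf{Proofs of the formula:} The proof in \cite[Appendix~A]{aminian24}
introduces proxies for the two risks and combines two lemmas about them. One
lemma cancels the expectation of $\log P_W(W)$, and the other cancels those of
$\log\pi(W)$ and $\log V(S)$. Perlaza \emph{et al.}
\cite[Theorem~17]{perlaza24} extend the formula to $\sigma$-finite priors. It
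is also a corollary of the method of gaps \cite{gaps,variations}, which treats
arbitrary algorithms. The derivation in \cite{variations} passes through a
free-energy identity and a change-of-measure identity, and then cancels
$D(P_W\|\pi)$.

\textbf{Ghost samples:} Earlier, Wang, Lei and Fienberg \cite{wang} identified
the generalization error of Gibbs sampling with its on-average KL privacy.
They use a ghost sample and cancel the normalizing constants in expectation.
They also compare the resulting divergence with the mutual information, and the
remainder in that comparison can be recognized as the lautum information.

\textbf{Cyclical invariance:} The pointwise identity used below is known in
entropic optimal transport. It is the logarithm of the case $k=2$ of the
cyclical invariance condition of Bernton, Ghosal and Nutz
\cite[Definition~2.1]{bernton}, who use it to prove a large deviations
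principle and stress that it remains meaningful when costs are infinite. For
finite alphabets it is the classical fact that rescaling the rows and columns
of a table preserves its odds ratios.

Like \cite{aminian24}, we rely on the fact that every factor of the Gibbs
density other than $e^{-\gamma\Le}$ depends on only one variable. What we add is
the observation that the swap identity, evaluated at two independent runs, has
the theorem as its expectation. No result of the works above is assumed.

\section{Generalization Error of the Gibbs Algorithm}

We state the theorem first in the additive form that the proof produces.

\begin{theorem}\label{thm:main}
Every $(\gamma,\pi,\Le)$-Gibbs algorithm satisfies, as an equality in
$[0,\infty]$,
\begin{equation}\label{eq:additive}
\E[\Lp(W)]=\E[\Le(W,S)]+\frac{\ISKL(W;S)}{\gamma}.
\end{equation}
In particular, \eqref{eq:main} holds whenever $\E[\Le(W,S)]<\infty$.
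\end{theorem}

\begin{IEEEproof}
Let $(W',S')$ be an independent copy of $(W,S)$. The swapped pairs $(W,S')$ and
$(W',S)$ each have distribution $P_W\otimes P_S$. By \eqref{eq:gibbs},
\begin{equation*}
\gamma\Le(w,s)+\imath(w,s)=-\log p(w)-\log V(s),
\end{equation*}
so this function has the same sum over the two swapped pairs as over the two
original pairs. That is, almost surely,
\begin{align}
\gamma\bigl[\Le(W,S')+\Le(W',S)\bigr]
&=\gamma\bigl[\Le(W,S)+\Le(W',S')\bigr]\notag\\
&\quad+\bigl[\imath(W,S)+\imath(W',S')\bigr]
+\bigl[-\imath(W,S')-\imath(W',S)\bigr].\label{eq:swap}
\end{align}
Taking expectations term by term gives
\begin{equation*}
2\gamma\,\E[\Lp(W)]=2\gamma\,\E[\Le(W,S)]+2I(W;S)+2L(W;S),
\end{equation*}
which is \eqref{eq:additive}. This step is valid because every summand has an
integrable negative part: the losses are non-negative, and the negative part of
a KL integrand has mean at most $\sup_{x>0}(-x\log x)=1/e$. Subtracting
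$\E[\Le(W,S)]$, when it is finite, gives \eqref{eq:main}.
\end{IEEEproof}

Section~\ref{sec:properties} shows that the condition in the last sentence of
the theorem costs no generality. Section~\ref{sec:example} gives an example in
which the order of cancellation and integration matters, and
Section~\ref{sec:other} reads two further known formulas off \eqref{eq:swap}.

\subsection{General Properties}\label{sec:properties}

By \eqref{eq:additive}, the expected empirical risk never exceeds the expected
population risk. The condition $\E[\Le(W,S)]<\infty$ therefore says exactly
that their difference is not $\infty-\infty$. Any proof that splits
\eqref{eq:gen} into two expectations presupposes it. Outside one degenerate
case, it also holds automatically.

\begin{proposition}[proved in Appendix~\ref{app:finite}]\label{prop:finite}
If $\Lp$ is finite on a set of positive prior probability, then
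$\E[\Le(W,S)]<\infty$, and so \eqref{eq:main} holds.
\end{proposition}

\begin{remark}[The Degenerate Case]
If $\Lp=\infty$ almost everywhere, then \eqref{eq:main} can be false, so some
such convention is implicit in \cite{aminian24}. Take $n=1$ and $\ell(w,z)=z$,
where $Z\ge0$ has infinite mean. Then $W$ is independent of $S$ and
$\ISKL(W;S)=0$, whereas the integrand in \eqref{eq:gen} is identically
$+\infty$. Equation \eqref{eq:additive} remains true.
\end{remark}

\subsection{Example: A Prior with Infinite Entropy}\label{sec:example}

Let $n=1$ and let $Z$ be a fair bit. Hypotheses are pairs
$w=(b,k)\in\{0,1\}\times\mathbb{N}$, and $\ell(w,z)=\mathbf{1}\{b\ne z\}$. Under
the prior, $b$ is a fair bit and $k$ is an independent integer with infinite
entropy. The Gibbs algorithm draws $k$ from its prior and, independently,
outputs $b\ne Z$ with probability $\epsilon=1/(1+e^\gamma)$. Thus
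\begin{equation*}
\genb(P^\gamma_{W|S},P_S)=\frac12-\epsilon,\qquad
\ISKL(W;S)=\Bigl(\frac12-\epsilon\Bigr)\log\frac{1-\epsilon}{\epsilon}
=\gamma\Bigl(\frac12-\epsilon\Bigr),
\end{equation*}
and every term of \eqref{eq:swap} is bounded.

The proof in \cite{aminian24} passes through the expression
\begin{equation*}
\E_{P_{W,S}}[\log P^\gamma_{W|S}]-\E_{P_W\otimes P_S}[\log P^\gamma_{W|S}].
\end{equation*}
Here $P^\gamma_{W|S}(w|s)=\pi(w)p(w|s)$, and both expectations equal $-\infty$.
That proof can be repaired in general by taking densities with respect to $\pi$
and then checking the integrability of $\log V(S)$ and $\log p(W)$. The proof of
Theorem~\ref{thm:main} needs neither check.

\subsection{Other Characterizations}\label{sec:other}

\textbf{Divergence Between Two Posteriors:} Regroup the last four terms of
\eqref{eq:swap} as
\begin{equation*}
\log\frac{p(W|S)}{p(W|S')}+\log\frac{p(W'|S')}{p(W'|S)}.
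\end{equation*}
Given $(S,S')$, both summands are again KL integrands. If
$\E[\Le(W,S)]<\infty$, taking expectations gives
\begin{equation*}
\gamma\,\genb(P^\gamma_{W|S},P_S)
=\iint D\bigl(P^\gamma_{W|S=s}\big\|P^\gamma_{W|S=s'}\bigr)\,
P_S(\diff s)\,P_S(\diff s'),
\end{equation*}
which is the formula of \cite{wang} with the whole training set replaced.

\textbf{Regularizers and Improper Priors:} The proof of Theorem~\ref{thm:main}
uses only that the energy is finite and non-negative and that $0<V(s)<\infty$.
It applies unchanged to any $\sigma$-finite prior and any measurable energy
$f(w,s)$ with these properties, and gives
\begin{equation*}
\E[f(W,S')]=\E[f(W,S)]+\frac{\ISKL(W;S)}{\gamma}.
\end{equation*}
For real-valued losses, $f=\Le$ recovers the extension in \cite{perlaza24}.
With $f=\Le+\lambda R$, where $\lambda>0$, $R\ge0$ and the left side is finite,
we recover \cite[Proposition~5]{aminian24}:
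\begin{equation*}
\genb(P^\gamma_{W|S},P_S)=\frac{\ISKL(W;S)}{\gamma}
-\lambda\bigl(\E[R(W,S')]-\E[R(W,S)]\bigr).
\end{equation*}

\section{Conclusion}

When two runs of the Gibbs algorithm exchange training sets, their total
information density falls by exactly $\gamma$ times the rise in their total
loss. For independent runs, the mean fall is twice the symmetrized KL
information and the mean rise is twice the generalization error. This is the
theorem of \cite{aminian24}.

\appendices
\section{Finiteness of the Expected Empirical Risk}\label{app:finite}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:finite}]
Choose $M<\infty$ so that $A=\{w:\Lp(w)\le M\}$ has $\pi(A)>0$, and let $\pi_A$
be $\pi$ conditioned on $A$. By \eqref{eq:gibbs},
\begin{equation*}
\E\bigl[e^{\gamma\Le(W,s)}\,\big|\,S=s\bigr]=\frac1{V(s)},\qquad
V(s)\ge\pi(A)\int e^{-\gamma\Le(w,s)}\,\pi_A(\diff w).
\end{equation*}
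Applying Jensen's inequality to each gives the standard free-energy bounds
\begin{equation*}
\gamma\,\E[\Le(W,s)\,|\,S=s]\le-\log V(s)
\le-\log\pi(A)+\gamma\int\Le(w,s)\,\pi_A(\diff w).
\end{equation*}
Averaging over $s$ by Tonelli's theorem yields
$\E[\Le(W,S)]\le M-\gamma^{-1}\log\pi(A)<\infty$.
\end{IEEEproof}

\end{document}
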